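\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vL}{\varLambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Permutation invariant limit theorems]{Permutation invariant limit theorems for sequences of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\gamma>2$ we find integers $n_k\sim k^\gamma$ such that the functions $f(n_kx)$ obey the central limit theorem and the law of the iterated logarithm in every order of summation, for every periodic $f$ of bounded variation and mean zero. Earlier examples grow faster than every power of $k$. No sequence with $n_k=O(k^2)$ has this property. The proof controls the spectrum of nonlinear functions of finitely many frequencies. It yields a Gaussian approximation which is uniform over all choices of small coefficients.
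\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which the dilates of one periodic function can imitate independent random variables. We ask how dense the set of dilation factors can be if the imitation is to survive every change in the order of summation.

Let $f$ be a real function of bounded variation on $\TT=\RR/\ZZ$ with mean zero and $\sigma:=\|f\|_2>0$. For distinct positive integers $\lambda_1,\lambda_2,\ldots$ put $S_N(x)=\sum_{k\le N}f(\lambda_kx)$. For independent copies of $f$ one would have
\begin{gather}
S_N/\sqrt N\longrightarrow \mathcal N(0,\sigma^2)\quad\text{in distribution},\tag{CLT}\\
\limsup_{N\to\infty}\frac{S_N}{\sqrt{2N\log\log N}}=\sigma\quad\text{almost everywhere}.\tag{LIL}
\end{gather}
For the cosine and $\lambda_{k+1}/\lambda_k\ge q>1$ these are theorems of Salem/Zygmund \cite{SZ} and Erd\H os/G\'al \cite{EG}. For general $f$ the arithmetic of the sequence matters as well \cite{Kac,AB}. The growth condition was relaxed by Erd\H os \cite{Erd}, and Berkes \cite{Ber} showed by a random construction that the cosine can satisfy (CLT) when the gaps tend to infinity arbitrarily slowly. We refer to \cite{ABT3} for a survey.

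These results concern increasing sequences. A sequence of independent copies of $f$, on the other hand, keeps its distribution when it is permuted. Fukuyama \cite{Fuk} found that permutations can change the limit behaviour even of lacunary sequences. Aistleitner, Berkes and Tichy \cite{ABT1,ABT2} then studied which sequences $(n_k)$ satisfy the limit theorems for $\lambda_k=n_{\pi(k)}$ and \emph{every} permutation $\pi$. In \cite{ABT2}, the work closest to ours, they gave a sufficient Diophantine condition of infinite order. They also showed that it is typical for random sequences which grow faster than every power of $k$. Their condition cannot hold under polynomial growth. Whether a polynomially growing sequence can have permutation invariant limit theorems was left open, and we know of no later result in this range.

The difficulty is easily located. The sum of the first $N$ cosines has size $N$ on an interval of length about $1/n_N$. If $n_k=O(k^\gamma)$, its normalized moments of order larger than $2\gamma$ therefore diverge, and the method of moments fails. Moreover, the permutation is chosen after the sequence. It may pick out any subset, including those which are rich in additive relations. Bourgain's theorem on $\Lambda(p)$-sets \cite{Bou} (see also \cite{Tal}) controls all subsets of a random set of polynomial density at once. However, it gives bounds for finitely many moments and does not identify a limit law.

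Here we settle the question and find the critical exponent. Specifically, we

\begin{itemize}
\item show that, for each $\gamma>2$, almost every sequence in a natural random model satisfies $n_k\sim k^\gamma$ and obeys (CLT) and (LIL) for all $f$ as above and all permutations (Theorem \ref{main}),
\item show that for every sequence with $n_k=o(k^2\log k)$ some permutation violates (CLT) for the cosine (Theorem \ref{sharp}).
\end{itemize}

The first statement is derived from

\begin{itemize}
\item a quantitative Gaussian approximation of $\sum_k c_kf(n_kx)$, valid uniformly for all normalized coefficients with $\max_k|c_k|$ small (Theorem \ref{gauss}).
\end{itemize}

A related idea appears in the work of Lenz and Strungaru on diffraction \cite{LS}. They observe that almost periodicity of a vector in a Hilbert space is a compactness property. It therefore survives continuous equivariant maps even if these are nonlinear, and the spectrum of the image stays in the group generated by the original frequencies. Our argument contains a loose quantitative analogue of this principle. The large Fourier coefficients of a nonlinear function of $k$ waves lie on a short list which is determined by these waves. A random set cannot meet such a list in many more than $k$ points. By sampling, we then show that a few waves suffice to predict the large coefficients of a function of many waves. So only a small part of a random set can resonate with the rest of it.

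Several ingredients are borrowed. Replacing an exponential by a product $\prod(1+\ii u_j)$ goes back to \cite{SZ}. Random sparsification is Maurey's method \cite{Pis}, which was brought to bear on almost periodicity by Croot/Sisask \cite{CS}. Sorting coefficients by size and weighing entropy against probability is the strategy of \cite{Bou}.

\medskip

Section \ref{Products} contains three general estimates for products of waves. Section \ref{Random} introduces the random sets and shows in Theorem \ref{predict} that few of their elements can be predicted from given frequencies. The core of the paper is the selection procedure of Section \ref{Selection}. In Section \ref{Limit} it is turned into the Gaussian approximation and the main result. Section \ref{Slow} deals with optimality. Two routine estimates are deferred to an appendix.

\section{Nonlinear functions of finitely many frequencies}\label{Products}

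This section is deterministic as far as the frequencies are concerned. We relate certain products to characteristic functions, bound their Fourier coefficients, and write them as averages of much shorter products.

\medskip

We write $e(x)=e^{2\pi\ii x}$, $\widehat h(y)=\int_\TT h(x)e(-yx)\,dx$ and $\|h\|_A=\sum_{y\in\ZZ}|\widehat h(y)|$. Let $\xi_1,\dots,\xi_k$ be distinct positive integers and $s_1,\dots,s_k$ real numbers. If $h$ has mean zero, expanding it into its Fourier series gives
\begin{equation}\label{wiener}
\Big\|\sum_j s_jh(\xi_j\,\cdot)\Big\|_2\le\|h\|_A\Big(\sum_js_j^2\Big)^{1/2}.
\end{equation}
Let $p$ be a real trigonometric polynomial with mean zero and $\|p\|_\infty\le2$. Let $\Theta\ge\max\{1,\sum_js_j^2\}$ and set
$$u_j(x)=s_jp(\xi_jx),\qquad Q_j=\prod_{l\le j}(1+\ii u_l),\qquad Q_0=1.$$
As $|1+\ii u|^2\le e^{u^2}$ for real $u$, we have $|Q_j|\le e^{2\Theta}$. Differentiation shows that
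\begin{equation}\label{log}
|\log(1+\ii u)-\ii u|\le u^2/2,\qquad|\log(1+\ii u)-\ii u-u^2/2|\le|u|^3/3\qquad(u\in\RR).
\end{equation}

\begin{lemma}\label{charf}
Suppose $|s_j|\le\eta\le1/\Theta$ for all $j$, and let $v=\|p\|_2^2\sum_js_j^2$. Then, with an absolute constant $C$,
$$\Big|\int_\TT e^{\ii\sum_ju_j}\,dx-e^{-v/2}\int_\TT Q_k\,dx\Big|\le C\eta\,(1+\|p\|_A^2)\,e^{3\Theta}.$$
\end{lemma}

\begin{proof}
Let $V=\sum_ju_j^2$. By \eqref{log}, $|Q_ke^{-V/2}-e^{\ii\sum u_j}|\le C\eta\Theta$. Applying \eqref{wiener} to $p^2-\|p\|_2^2$ gives $\|V-v\|_2\le\|p\|_A^2\,\eta\sqrt\Theta$. It remains to use $|Q_k|\le e^{2\Theta}$ and $|e^{-V/2}-e^{-v/2}|\le|V-v|$.
\end{proof}

The next lemma is of Rademacher/Menshov type. It says that all the partial products together have only few large Fourier coefficients.

\begin{lemma}\label{maximal}
If $J\subset\{0,\dots,k\}$ has at most $2^q$ elements, then
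$$\sum_{y\in\ZZ}\max_{j\in J}|\widehat{Q_j}(y)|^2\le4(q+1)^2(\|p\|_A+2)^2e^{11\Theta}.$$
\end{lemma}

\begin{proof}
For $j<j'$ let $U$, $V$ and $s$ be the sums of $u_l$, $u_l^2$ and $s_l^2$ over $j<l\le j'$. By \eqref{log}, $|Q_{j'}/Q_j-1|\le|U|+\frac V2e^{V/2}$, and $V\le4s$. With \eqref{wiener} we obtain
\begin{equation}\label{incr}
\|Q_{j'}-Q_j\|_2^2\le(\|p\|_A+2)^2e^{10\Theta}\sum_{j<l\le j'}s_l^2.
\end{equation}
List $J$ as $j_1\le\dots\le j_{2^q}$, allowing repetitions, and set $j_0=0$. For a dyadic subinterval $I=(r,r']$ of $(0,2^q]$ put $\Delta_I=Q_{j_{r'}}-Q_{j_r}$. Each $Q_{j_r}-1$ is a sum of at most $q+1$ of the $\Delta_I$. Hence
$$\sum_y\max_{j\in J}|\widehat{Q_j}(y)|^2\le2+2(q+1)\sum_I\|\Delta_I\|_2^2.$$
There are $q+1$ lengths of dyadic intervals, and the intervals of one length are disjoint. So the claim follows from \eqref{incr}.
\end{proof}

Finally, we thin out the product at random. Let $m\ge2$ be an integer and $I\subset\{1,\dots,k\}$. For $j\in I$ let $w_j$ be independent random variables which equal $m$ with probability $1/m$ and $0$ otherwise. For $j\notin I$ set $w_j=1$.

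\begin{lemma}\label{sampling}
The product $Q^w=\prod_{j\le k}(1+\ii w_ju_j)$ satisfies, for every $y\in\ZZ$,
$$\EE_w\big|\widehat{Q^w}(y)-\widehat{Q_k}(y)\big|^2\le m\sum_{j\in I}\EE_w\big|\widehat{u_jQ^w}(y)\big|^2.$$
\end{lemma}

\begin{proof}
The product is affine in each $w_j$, and $\EE_ww_j=1$. Thus $\EE_wQ^w=Q_k$. Let $Q^{w,j}$ be the product without its $j$-th factor. As $w_j$ has variance $m-1$, the Efron/Stein inequality \cite{ES} bounds the left hand side by $(m-1)\sum_{j\in I}\EE_w|\widehat{u_jQ^{w,j}}(y)|^2$. The event $w_j=0$ has probability $(m-1)/m$ and is independent of $Q^{w,j}$. On this event $Q^{w,j}=Q^w$. This gives the assertion.
\end{proof}

\section{Random sets of integers}\label{Random}

We now introduce the sets to which our results apply and collect the properties which they have almost surely. All later arguments use these properties only.

\medskip

Fix $\gamma>2$ and put
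$$\alpha=1/\gamma,\qquad\beta=1-\alpha>1/2,\qquad\delta=(2\beta-1)/100.$$
Let $\vL\subset\NN$ contain each $\xi$ independently with probability $\alpha\xi^{-\beta}$. We write $n_1<n_2<\dots$ for its elements. Part (c) of the next proposition is a variant of a theorem of Erd\H os/R\'enyi \cite{ER}.

\begin{prop}\label{arith}
Almost surely, there is a $K<\infty$ such that the following holds.
\begin{itemize}
\item[(a)] $n_k\sim k^\gamma$, and $|\vL\cap[1,X]|\le KX^\alpha$ for all $X\ge1$.
\item[(b)] The sum of $\gcd(\xi,\xi')/\sqrt{\xi\xi'}$ over all $\xi\ne\xi'$ in $\vL$ is at most $K$.
\item[(c)] For all integers $a,b\neq0$ and $y$, the equation $a\xi+b\xi'=y$ has at most $K\max\{|a|,|b|\}$ solutions with $\xi\ne\xi'$ in $\vL$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The strong law of large numbers gives $|\vL\cap[1,X]|\sim X^\alpha$.

(b) Writing $\xi=gu$ and $\xi'=gv$ with $g=\gcd(\xi,\xi')$, we see that the expectation of the sum is at most $\sum_{g,u,v}g^{-2\beta}(uv)^{-\beta-1/2}<\infty$.

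(c) Let $h=\max\{|a|,|b|\}$, and let $\mu$ be the sum of $(\xi\xi')^{-\beta}$ over all solutions in distinct positive integers. In a solution, each of $\xi,\xi'$ determines the other, and one of them is at least $|y|/(2h)$. The Cauchy/Schwarz inequality therefore gives $\mu\le C\min\{1,(h/|y|)^{\beta-1/2}\}$.

A solution shares an entry with at most two others. So among $3r$ solutions there are $r$ disjoint ones, and the probability of having $3r$ solutions in $\vL$ is at most $\mu^r/r!$. Take $r=r_0+h$, where $r_0(\beta-1/2)\ge2$. The sum of these probabilities over all $(a,b,y)$ is at most $C\sum_hh^2C^{r_0+h}/(r_0+h)!<\infty$. By the Borel/Cantelli lemma, all but finitely many equations have fewer than $3(r_0+h)$ solutions. Since $\mu<\infty$, the remaining ones almost surely have finitely many.
\end{proof}

A real function $f$ on $\TT$ is called \textit{admissible} if $\|f\|_\infty\le1$, $\widehat f(0)=0$ and $|\widehat f(a)|\le1/|a|$ for $a\neq0$. Every real function of bounded variation with mean zero is a multiple of an admissible one. We denote the Fej\'er mean of degree $d$ of $f$ by $f_d$.

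\begin{lemma}\label{fejer}
Suppose $\vL$ satisfies {\rm(b)}. There is a $C$ such that for all admissible $f$, all $d\ge1$ and all finitely supported real $(s_\xi)_{\xi\in\vL}$,
$$\Big\|\sum_\xi s_\xi(f-f_d)(\xi\,\cdot)\Big\|_2^2\le\frac Cd\sum_\xi s_\xi^2,\qquad\Big\|\sum_\xi s_\xi f(\xi\,\cdot)\Big\|_2^2\le C\sum_\xi s_\xi^2.$$
\end{lemma}

\begin{proof}
The function $r=f-f_d$ satisfies $|\widehat r(a)|\le1/\max\{|a|,d\}$. Hence $\sum_{j\ne0}|\widehat r(ju)|^2\le6/(ud)$ for $u\in\NN$. If $\xi=gu$ and $\xi'=gv$ with coprime $u,v$, then
$$|\langle r(\xi\,\cdot),r(\xi'\,\cdot)\rangle|\le\sum_{j\neq0}|\widehat r(jv)||\widehat r(ju)|\le\frac6{d\sqrt{uv}}.$$
Now (b) gives the first bound. The second follows from the case $d=1$ and \eqref{wiener}.
\end{proof}

To state the last property we need some parameters. Let $n\ge32$ be a power of two and set
$$d=\lfloor n^\delta\rfloor,\qquad T=(\log n)^{1/8},\qquad m=\lceil(\log n)^{1/4}\rceil,\qquad\cT=\{t\in n^{-\delta}\ZZ^2:|t|\le T\}.$$
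Let $\cP_n$ be the finite set of real trigonometric polynomials $p$ of degree at most $d$ with mean zero, $\|p\|_\infty\le2$, $|\widehat p(a)|\le1/|a|$ and $\widehat p(a)\in n^{-2}(\ZZ+\ii\ZZ)$. Below, $N\ge n$ is a further power of two, and $o(1)$ tends to zero as $n\to\infty$, uniformly in $N$ and all other data. Note that
\begin{equation}\label{sizes}
|\cT|\le N^{2\delta+o(1)},\qquad d\le N^\delta,\qquad\|p\|_A\le n^{o(1)},\qquad e^{T^2m^2}=n^{o(1)}.
\end{equation}

\begin{definition}
A \emph{record} is a tuple $\omega=(n,N,p;(\xi_1,v_1),\dots,(\xi_k,v_k))$ with $n,N$ as above, $p\in\cP_n$ and $0\le k\le4N/\delta^2$. Here the $\xi_j\ge n$ are distinct integers, and the vectors $v_j\in2^{-\lfloor\log_2\xi_j\rfloor}\ZZ^2$ satisfy $|v_j|\le1$ and $\sum_j|v_j|^2\le2m^2$.
\end{definition}

For a record $\omega$ and $t\in\cT$ let
$$Q^t_{\omega,j}(x)=\prod_{l\le j}\big(1+\ii\langle t,v_l\rangle p(\xi_lx)\big),\qquad M^t_\omega(y)=\max_{0\le j\le k}\big|\widehat{Q^t_{\omega,j}}(y)\big|.$$
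We say that $\omega$ \textit{predicts} an integer $\xi\ge N^2$ if, for some $t\in\cT$ and some integer $a$ with $1\le|a|\le d$,
\begin{equation}\label{cand}
\sum_{|y-a\xi|\le\xi^{3\delta}}M^t_\omega(y)^2\ge N^{-1-8\delta}.
\end{equation}
The set of predicted integers is denoted by $\cC(\omega)$. It does not depend on $\vL$.

\begin{lemma}\label{budget}
For all records with sufficiently large $n$ we have $\sum_{\xi\in\cC(\omega)}\xi^{\delta-\beta}\le1$.
\end{lemma}

\begin{proof}
Lemma \ref{maximal} with $\Theta=2T^2m^2$ gives $\sum_yM_\omega^t(y)^2\le N^{o(1)}$. Fix $y$ and $a$, and consider the $\xi\ge N^2$ with $|y-a\xi|\le\xi^{3\delta}$. If $\xi_0$ is the smallest of them, all of them satisfy $\xi-\xi_0\le2\xi^{3\delta}$, and hence $\xi-\xi_0\le4\xi_0^{3\delta}$. So the sum of $\xi^{\delta-\beta}$ over these $\xi$ is at most $5\xi_0^{4\delta-\beta}\le5N^{8\delta-2\beta}$. By \eqref{cand} and \eqref{sizes},
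$$\sum_{\xi\in\cC(\omega)}\xi^{\delta-\beta}\le N^{1+8\delta}\cdot|\cT|\cdot2d\cdot N^{o(1)}\cdot5N^{8\delta-2\beta}\le N^{1-2\beta+19\delta+o(1)}.$$
Since $2\beta-1=100\delta$, this is at most $1$ for large $n$.
\end{proof}

\begin{theorem}\label{predict}
Almost surely, there is a $K<\infty$ such that all records with sufficiently large $n$ satisfy
\begin{equation}\label{pred}
\delta\sum_{\xi\in\vL\cap\cC(\omega)}\log\xi\le K+N^{3\delta}+4\sum_{j=1}^k\log\xi_j.
\end{equation}
\end{theorem}

\begin{proof}
Put $\kappa(\omega)=N^{3\delta}+4\sum_j\log\xi_j$. For given $\xi_j$ there are at most $9\xi_j^2$ choices of $v_j$, and $\sum_{\xi\ge32}9\xi^{-2}<1/2$. For given $N$ there are at most $N(2N^2+1)^{2N^\delta}$ choices of $(n,p)$. It follows that $\sum_\omega e^{-\kappa(\omega)}<\infty$. For the records covered by Lemma \ref{budget}, independence gives
$$\EE\prod_{\xi\in\vL\cap\cC(\omega)}\xi^\delta\le\prod_{\xi\in\cC(\omega)}(1+\xi^{\delta-\beta})\le e.$$
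Thus the sum of $e^{-\kappa(\omega)}\prod_{\xi\in\vL\cap\cC(\omega)}\xi^\delta$ over these records is almost surely finite. In particular its terms are bounded, which is \eqref{pred}.
\end{proof}

We call $\vL$ \textit{typical} if it satisfies the conclusions of Proposition \ref{arith} and Theorem \ref{predict}.

\section{Selection of non-resonant frequencies}\label{Selection}

Here we show that, after a small part of the frequencies has been removed, the products of Section \ref{Products} have mean close to one. In this section and the next, $\vL$ is a fixed typical set. Constants $C$, and the meaning of `large $n$', may depend on $\gamma$ and $\vL$.

\medskip

\begin{prop}\label{select}
Let $n$ be a large power of two, $p\in\cP_n$, and $D\subset\vL$ finite. For $\xi\in D$ let a power of two $N(\xi)\ge n$ and a vector $c_\xi\in N(\xi)^{-2}\ZZ^2$ be given such that
$$|c_\xi|^2\le\frac1{N(\xi)},\qquad\sum_{\xi\in D}\frac1{N(\xi)}\le2.$$
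Then there is a set $D'\subset D$ with $\sum_{\xi\in D\setminus D'}1/N(\xi)\le C(\log n)^{-1/4}$ and
\begin{equation}\label{meanone}
\Big|\int_\TT\prod_{\xi\in D'}\big(1+\ii\langle t,c_\xi\rangle p(\xi x)\big)\,dx-1\Big|\le n^{-\delta}\qquad\text{for all }t\in\cT.
\end{equation}
\end{prop}

\begin{proof}
Put $u^t_\xi(x)=\langle t,c_\xi\rangle p(\xi x)$ and $D_N=\{\xi\in D:N(\xi)=N\}$. Then $|D_N|\le2N$. Order $D$ by increasing values of $\sqrt{N(\xi)}\log\xi$, breaking ties arbitrarily, and denote this order by $\prec$. On each $D_N$ it is the usual order. Moreover,
\begin{equation}\label{order}
\xi'\prec\xi\quad\Longrightarrow\quad\frac{\log\xi'}{\log\xi}\le\sqrt{\frac{N(\xi)}{N(\xi')}}.
\end{equation}

We run through $D$ in this order and accept or reject each element. On reaching $\xi\in D_N$, let $P^t_\xi$ be the product of $1+\ii u^t_{\xi'}$ over all $\xi'$ accepted so far. We reject $\xi$ if $\xi<N^2$, or if
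\begin{equation}\label{reject}
\big|\widehat{P^t_\xi}(a\xi)\big|>\tau_N:=N^{-1/2-3\delta}\qquad\text{for some }t\in\cT\text{ and }1\le|a|\le d.
\end{equation}
Otherwise we accept it. Let $D'$ be the set of accepted elements. The rest of the proof has four steps.

\medskip

\textit{Step 1.} The estimate \eqref{meanone} holds.

\smallskip

\textit{Proof of Step 1.} By telescoping, its left hand side is at most
$$\sum_{\xi\in D'}\Big|\int_\TT u^t_\xi P^t_\xi\,dx\Big|\le\sum_{\xi\in D'}TN(\xi)^{-1/2}\|p\|_A\,\tau_{N(\xi)}\le2T\|p\|_A\,n^{-3\delta}\le n^{-\delta}.$$

\medskip

It remains to count the rejected elements. Fix $N$, and let $R_N$ be the set of rejected $\xi\in D_N$ with $\xi\ge N^2$. Split $D'$ into
$$E_1=\{N(\xi')<\sqrt N\},\qquad E_2=\{\sqrt N\le N(\xi')\le N/\delta^2\},\qquad E_3=\{N(\xi')>N/\delta^2\}.$$
Choose random weights $w_{\xi'}$ as in Lemma \ref{sampling}, with $I=E_2$. Let $P^{t,w}_\xi$ be the product of $1+\ii w_{\xi'}u^t_{\xi'}$ over all $\xi'\in D'$ with $\xi'\prec\xi$. Let $Z=Z(w)$ be the set of $\xi\in R_N$ such that
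\begin{equation}\label{hit}
\big|\widehat{P^{t,w}_\xi}(a\xi)\big|>\tau_N/2\qquad\text{for some }t\in\cT\text{ and }1\le|a|\le d.
\end{equation}

\medskip

\textit{Step 2.} We have $\EE_w|R_N\setminus Z|\le N^{3/4}$.

\smallskip

\textit{Proof of Step 2.} Let $M^{t,w}(y)$ be the maximum of $|\widehat{P^{t,w}_\xi}(y)|$ over $\xi\in D_N$. This involves at most $2N$ partial products of a single product. So Lemma \ref{maximal} with $\Theta=2T^2m^2$ gives $\sum_yM^{t,w}(y)^2\le N^{o(1)}$ for every $w$. For $\xi\in D_N$ and $\xi'\in E_2$ we have $|c_{\xi'}|^2\le N^{-1/2}$. As $\|p\|_2\le2$, the Cauchy/Schwarz inequality yields
$$\big|\widehat{u^t_{\xi'}P^{t,w}_\xi}(a\xi)\big|^2\le4T^2N^{-1/2}\sum_{1\le|b|\le d}M^{t,w}(a\xi-b\xi')^2.$$
For fixed $a,b$, each integer has at most $Kd$ representations $a\xi-b\xi'$ with $\xi'\prec\xi$, by Proposition \ref{arith} (c). Lemma \ref{sampling} and \eqref{sizes} therefore give
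\begin{align*}
\sum_{\xi\in D_N}\sum_{t\in\cT}\sum_{1\le|a|\le d}\EE_w\big|\widehat{P^{t,w}_\xi}(a\xi)-\widehat{P^t_\xi}(a\xi)\big|^2&\le4mT^2N^{-1/2}\,|\cT|\,(2d)^2Kd\,N^{o(1)}\\
&\le N^{-1/2+5\delta+o(1)}.
\end{align*}
If $\xi\in R_N\setminus Z$, one of these differences exceeds $\tau_N/2$ in modulus, by \eqref{reject}. Hence $\EE_w|R_N\setminus Z|\le N^{1/2+11\delta+o(1)}$, and Step 2 follows from $\delta\le1/100$.

\medskip

\textit{Step 3.} Let $B=\{\xi'\in E_1\cup E_2:w_{\xi'}\neq0\}$. For every $w$,
$$\delta|Z|\le K+N^{3\delta}+4\sum_{\xi'\in B}\sqrt{N/N(\xi')}.$$

\smallskip

\textit{Proof of Step 3.} Let $\xi\in Z$, with $t$ and $a$ as in \eqref{hit}. Write $P^{t,w}_\xi=Qg$, where $Q$ collects the factors from $B$ and $g$ those from $E_3$. By \eqref{order}, every $\xi'$ occurring in $g$ is less than $\xi^\delta$. So $g$ has degree at most $d\xi^{2\delta}\le\xi^{3\delta}$. Also, $\|g\|_2\le e^{4T^2}\le N^\delta/2$. From \eqref{hit} and the Cauchy/Schwarz inequality we infer
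\begin{equation}\label{local}
\sum_{|y-a\xi|\le\xi^{3\delta}}|\widehat Q(y)|^2\ge\tau_N^2N^{-2\delta}=N^{-1-8\delta}.
\end{equation}

Let $z_1<\dots<z_s$ be the elements of $Z$. Let $\omega_j$ consist of $n,N,p$ and the pairs $(\xi',w_{\xi'}c_{\xi'})$ with $\xi'\in B$ and $\xi'\prec z_j$, listed in the order $\prec$. This is a record. Indeed, $|B|\le4N/\delta^2$, every accepted $\xi'$ is at least $N(\xi')^2$, and $|w_{\xi'}c_{\xi'}|\le m|c_{\xi'}|\le1$. By \eqref{local}, $\omega_j$ predicts $z_1,\dots,z_j$.

Let $B_j$ be the set of $\xi'\in B$ which precede $z_j$ but no earlier element of $Z$, and put
$$x_j=\delta\log z_j-4\sum_{\xi'\in B_j}\log\xi'.$$
Theorem \ref{predict} shows that $x_1+\dots+x_j\le K+N^{3\delta}$ for every $j$. The numbers $1/\log z_j$ decrease and lie in $(0,1]$. Summation by parts thus gives
$$\delta s-4\sum_{j}\sum_{\xi'\in B_j}\frac{\log\xi'}{\log z_j}=\sum_j\frac{x_j}{\log z_j}\le K+N^{3\delta}.$$
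Step 3 now follows from \eqref{order}.

\medskip

\textit{Step 4.} We have $\sum_{\xi\in D\setminus D'}1/N(\xi)\le C/m$.

\smallskip

\textit{Proof of Step 4.} We take expectations in Step 3. The contribution of $E_1$ to the sum is at most $\sum_{N'<\sqrt N}2N'\sqrt{N/N'}\le CN^{3/4}$, where $N'$ runs through powers of two. An element of $E_2$ belongs to $B$ with probability $1/m$. Together with Step 2 this gives
$$\frac{|R_N|}N\le CN^{-1/4}+\frac Cm\sum_{N'\le N/\delta^2}\frac{|D_{N'}|}{N'}\sqrt{\frac{N'}N}.$$
Summing over the powers of two $N\ge n$ and using $\sum_{N'}|D_{N'}|/N'\le2$, we get $\sum_N|R_N|/N\le C/m$. Finally, $D_N$ has at most $KN^{2\alpha}$ elements below $N^2$, by Proposition \ref{arith} (a). As $2\alpha<1$, these contribute at most $Cn^{2\alpha-1}\le C/m$.
\end{proof}

\section{Gaussian approximation and permutation invariant limit theorems}\label{Limit}

We now pass from products to distributions and derive the limit theorems. The law of the iterated logarithm concerns events of probability about $1/\log n$. So we need errors which are smaller than any power of $1/\log n$.

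\medskip

Functions on $\TT$ are viewed as random variables with respect to Lebesgue measure. Two random vectors $X,Y$ in $\RR^2$ are called \textit{$(\rho,\varepsilon)$-close} if
$$\PP(X\in E)\le\PP(Y\in E^\rho)+\varepsilon\quad\text{and}\quad\PP(Y\in E)\le\PP(X\in E^\rho)+\varepsilon$$
for all Borel sets $E$, where $E^\rho$ is the open $\rho$-neighbourhood of $E$. This is the case if $\PP(|X-Y|\ge\rho)\le\varepsilon$. Along a chain of close vectors the parameters add up.

Let $f$ be admissible. For a finitely supported $c:\vL\to\RR^2$ we write $\|c\|^2=\sum_\xi|c_\xi|^2$ and
$$F_c(x)=\sum_\xi c_\xi f(\xi x),\qquad G_c=\|f\|_2\sum_\xi c_\xi g_\xi,$$
where the $g_\xi$ are independent standard normal variables.

\begin{lemma}\label{split}
Let $A>0$, and let $n$ be a power of two which is large in terms of $A$. Let $f$ be admissible, $\|c\|\le1$ and $\|c\|_\infty^2\le1/n$. Then there is a restriction $c'$ of $c$ to a subset of its support such that $\|c-c'\|\le(\log n)^{-1/10}$ and $F_{c'},G_{c'}$ are $((\log n)^{-1/20},(\log n)^{-A})$-close.
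\end{lemma}

\begin{proof}
Let $D$ be the support of $c$, and let $N(\xi)$ be the largest power of two not exceeding $|c_\xi|^{-2}$. Round the coordinates of $c_\xi$ towards zero to obtain $\tilde c_\xi\in N(\xi)^{-2}\ZZ^2$. Round the real and imaginary parts of the coefficients of $f_d$ towards zero to obtain $p\in\cP_n$. Then $\|c-\tilde c\|\le1/n$ and $\|f_d-p\|_A\le1/n$. Apply Proposition \ref{select} to $\tilde c$ and $p$, and let $c'$ be the restriction of $c$ to $D'$. Then $\|c-c'\|^2\le C(\log n)^{-1/4}\le(\log n)^{-1/5}$. Put
$$X=\sum_{\xi\in D'}\tilde c_\xi p(\xi\,\cdot),\qquad Y=\|p\|_2\sum_{\xi\in D'}\tilde c_\xi g_\xi.$$
By Lemma \ref{fejer} and \eqref{wiener}, both $F_{c'}-X$ and $G_{c'}-Y$ have $L^2$-norm at most $Cn^{-\delta/2}$. So each of these pairs is $(n^{-\delta/4},Cn^{-\delta/2})$-close, and $X$ and $Y$ have bounded second moments.

By \eqref{meanone} and Lemma \ref{charf}, applied with $\eta=Tn^{-1/2}$ and $\Theta=T^2$, the characteristic functions of $X$ and $Y$ differ by at most $2n^{-\delta}$ on $\cT$. They have bounded gradients. Hence they differ by at most $Cn^{-\delta}$ on the disc $|t|\le T$. By Lemma \ref{smooth}, $X$ and $Y$ are $(2(\log n)^{-1/16},O((\log n)^{-A-1}))$-close. The claim follows.
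\end{proof}

The removed part is not yet small enough to be estimated by its variance. We therefore apply the lemma to it again.

\begin{theorem}\label{gauss}
Let $\vL$ be typical and $A>0$. There is an $n_0$ such that for every $n\ge n_0$, every admissible $f$ and every $c$ with $\|c\|\le1$ and $\|c\|_\infty^2\le1/n$, the vectors $F_c$ and $G_c$ are $((\log n)^{-1/25},(\log n)^{-A})$-close.
\end{theorem}

\begin{proof}
Let $\nu$ be the power of two in $(\sqrt n/2,\sqrt n]$. Put $\theta=(\log\nu)^{-1/10}$ and $J=\lceil5(A+2)\rceil$. Call an event rare if it has probability $O((\log n)^{-A-1})$.

Starting with $c^{(0)}=c$, we apply Lemma \ref{split} $J$ times, with $\nu$ and $A+1$ in place of $n$ and $A$. This gives
$$c^{(j)}=b^{(j)}+\theta c^{(j+1)},\qquad\|b^{(j)}\|\le1,\qquad\|c^{(j+1)}\|\le1\qquad(0\le j<J),$$
where $F_{b^{(j)}}$ and $G_{b^{(j)}}$ are $(\theta^{1/2},(\log\nu)^{-A-1})$-close. The lemma is applicable at each stage because $\|c^{(j)}\|_\infty^2\le\theta^{-2J}/n\le1/\nu$. We have
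$$F_c-F_{b^{(0)}}=\sum_{j=1}^{J-1}\theta^jF_{b^{(j)}}+\theta^JF_{c^{(J)}},\qquad G_c-G_{b^{(0)}}=\theta G_{c^{(1)}}.$$
By Gaussian tail bounds, the events $|F_{b^{(j)}}|\ge\theta^{-1/2}$ and $|G_{c^{(1)}}|\ge\theta^{-1/2}$ are rare. By Lemma \ref{fejer}, the event $\theta^J|F_{c^{(J)}}|\ge\theta^{1/2}$ has probability at most $C\theta^{2J-1}$, so it is rare as well. Hence $F_c$ and $G_c$ are $((J+2)\theta^{1/2},O((\log n)^{-A-1}))$-close. This implies the assertion for large $n$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\gamma>2$. Almost surely, the random set $\vL=\{n_1<n_2<\dots\}$ satisfies $n_k\sim k^\gamma$ and has the following property. For every real $f$ of bounded variation on $\TT$ with mean zero and $\sigma=\|f\|_2>0$, and for every sequence $(\lambda_k)$ of distinct elements of $\vL$, both {\rm(CLT)} and {\rm(LIL)} hold. In particular, they hold for every permutation of $(n_k)$.
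\end{theorem}

\begin{proof}
Let $\vL$ be typical. We may assume that $f$ is admissible. Then (CLT) is immediate from Theorem \ref{gauss}.

For (LIL) write $\ell(N)=\sqrt{2\log\log N}$ and $S_I=\sum_{k\in I}f(\lambda_k\,\cdot)$. Theorem \ref{gauss} with $A=8$ shows that for large $N$, all nonempty index sets $I$ with $|I|\le N$, and all $s\ge1$,
\begin{equation}\label{tail}
\PP\big(|S_I|>s\sqrt N\big)\le2\exp\Big(-\frac{(s-1)^2N}{2\sigma^2|I|}\Big)+(\log N)^{-8}.
\end{equation}

\textit{The upper bound.} Fix $0<\varepsilon<1$ and put $\eta=\varepsilon^2/20$ and $N_j=\lceil(1+\eta)^j\rceil$. Let $j$ be large and $N=N_j$. By \eqref{tail},
$$\PP\big(|S_N|>(1+\varepsilon)\sigma\ell(N)\sqrt N\big)\le(\log N)^{-1-\varepsilon}.$$
The index interval $(N_j,N_{j+1}]$ has length at most $2\eta N$. Cut it into at most $(\log N)^6$ intervals of length at most $N(\log N)^{-6}$. If $I$ runs from $N_j+1$ to one of the cut points, then \eqref{tail} gives
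$$\PP\big(|S_I|>\varepsilon\sigma\ell(N)\sqrt N\big)\le2(\log N)^{-8}.$$
So the probability that this happens for some cut point is $O((\log N)^{-2})$.

It remains to treat the initial segments of the short intervals. Write $f=h+r$, where $h=f_{N^2}$. As $\|h\|_A\le C\log N$, Lemma \ref{four} shows that the maximum of $|\sum h(\lambda_k\,\cdot)|$ over the initial segments of one short interval has $L^4$-norm at most $C\sqrt N(\log N)^{-2}$. The probability that one of these maxima exceeds $\sqrt N$ is therefore $O((\log N)^{6-8})$. There are at most $N$ initial segments in total. By Lemma \ref{fejer}, the sum of $r(\lambda_k\,\cdot)$ over each of them has second moment $O(1/N)$. So the probability that one of these sums exceeds $\sqrt N$ in modulus is $O(1/N)$.

All these probabilities are summable in $j$. Thus, almost everywhere and for all large $j$,
$$\max_{N_j\le N'\le N_{j+1}}|S_{N'}|\le\big((1+2\varepsilon)\sigma\ell(N_j)+2\big)\sqrt{N_j}.$$
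Letting $\varepsilon\to0$, we obtain $\limsup_N|S_N|/(\ell(N)\sqrt N)\le\sigma$ almost everywhere.

\smallskip

\textit{The lower bound.} Fix $0<\varepsilon<1$ and an integer $M\ge2$. Put $I_j=(M^{j-1},M^j]$ and $X_j=S_{I_j}/(\sigma\sqrt{|I_j|})$. For large $J$ let $s=(1-\varepsilon)\sqrt{2\log J}$, and let $q=J^{-(1-\varepsilon)^2+o(1)}$ be the probability that a standard normal variable exceeds $s$.

For distinct $j,l\in(J,2J]$ we apply Theorem \ref{gauss} with $n=M^J$ and $A=3$. As coefficients we take $((2|I_j|)^{-1/2},0)$ at $\lambda_k$ for $k\in I_j$, and $(0,(2|I_l|)^{-1/2})$ at $\lambda_k$ for $k\in I_l$. It follows that $(X_j,X_l)$ is $(O(J^{-1/25}),O(J^{-3}))$-close to a standard normal vector. Since $sJ^{-1/25}\to0$ and $J^{-3}=o(q^2)$, we have uniformly
$$\PP(X_j>s)=(1+o(1))q,\qquad\PP(X_j>s,\ X_l>s)\le(1+o(1))q^2.$$
As $Jq\to\infty$, Chebyshev's inequality shows that, with probability tending to one, $X_j>s$ for some $j\in(J,2J]$. Almost everywhere this happens for infinitely many $J$. For such $j$ we have $\ell(M^j)\sim\sqrt{2\log J}$. Using the upper bound for $|S_{M^{j-1}}|$, we conclude that almost everywhere
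$$\limsup_{j\to\infty}\frac{S_{M^j}}{\ell(M^j)\sqrt{M^j}}\ge\sigma\big((1-\varepsilon)\sqrt{1-1/M}-M^{-1/2}\big).$$
Now let $\varepsilon\to0$ and $M\to\infty$.
\end{proof}

\textbf{Remark.} Theorem \ref{gauss} also gives the central limit theorem for arbitrary triangular arrays of real weights with $\sum c_\xi^2=1$ and $\max|c_\xi|\to0$. The last condition is needed even for independent copies of $f$.

\section{Sequences of slower growth: Optimality of the exponent}\label{Slow}

In this final section we show that the condition $\gamma>2$ cannot be relaxed. The obstruction is a difference which occurs many times. Its existence follows from an argument of Erd\H os on Sidon sequences (see \cite[Chapter II]{HR}), which we include.

\medskip

\begin{theorem}\label{sharp}
Let $n_1<n_2<\dots$ be positive integers with $n_k=o(k^2\log k)$. Then there is a permutation $(\lambda_k)$ of $(n_k)$ for which {\rm(CLT)} fails for $f(x)=\cos2\pi x$.
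\end{theorem}

\begin{proof}
We first show that the number of representations $y=n_k-n_l$ is unbounded as $y$ ranges over $\NN$. Suppose it is bounded. Counting differences shows that there are at most $C\sqrt X$ terms in $[1,X]$. Let $A_j$ be the number of terms in $((j-1)X,jX]$ for $1\le j\le X$. Counting differences again, we get $\sum_jA_j(A_j-1)\le CX$ and $\sum_jA_j\le CX$. Hence
$$\sum_{j\le X}A_j/\sqrt j\le C\sqrt{X\log X}.$$
Now fix $\varepsilon>0$ and let $X$ be large. For $C\sqrt X<k\le X^{3/4}$ we have $X<n_k\le\varepsilon k^2\log X\le X^2$. Such an $n_k$ is counted in an $A_j$ with $j\le2n_k/X$. The sum above is therefore at least
$$\sum_{C\sqrt X<k\le X^{3/4}}\frac1k\sqrt{\frac X{2\varepsilon\log X}}\ge\frac1{10}\sqrt{\frac{X\log X}\varepsilon}.$$
For small $\varepsilon$ this is a contradiction.

Let integers $s,H\ge1$ and a finite set of terms already used be given. Take a difference $y$ with sufficiently many representations. We can then choose $\xi_1,\dots,\xi_s$ such that all $\xi_j$ and $\xi_j+y$ are unused terms, and such that $y,\xi_1,\dots,\xi_s$ satisfy no nontrivial linear relation with integer coefficients bounded by $H$. Indeed, when the $\xi_j$ are chosen one at a time, the number of forbidden values is bounded independently of $y$. These $2s$ terms are distinct, and we call them a block.

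As $H\to\infty$, the law of $(yx,\xi_1x,\dots,\xi_sx)$ tends to Haar measure on $\TT^{s+1}$. So the sum of the cosines over the block, divided by $\sqrt s$, tends in law to
$$\frac{2\cos\pi\theta_0}{\sqrt s}\sum_{j=1}^s\cos(2\pi\theta_j+\pi\theta_0),$$
with independent $\theta_0,\dots,\theta_s$ uniform on $[0,1)$. As $s\to\infty$, the characteristic function of this variable tends to $\int_0^1\exp(-t^2\cos^2\pi\theta)\,d\theta$. By Jensen's inequality, this exceeds $e^{-t^2/2}$ for $t\neq0$.

We build the permutation by alternately appending the least unused term and a block. If $r$ terms have been placed, we take $s=r^4$, and $H$ so large that the characteristic function at $t=1$ is within $1/r$ of its limit for $H\to\infty$. The first $r$ terms are negligible compared with $\sqrt s$. Hence, along the ends of the blocks, the characteristic function of $S_N/\sqrt{N/2}$ at $t=1$ converges to a number larger than $e^{-1/2}$. As $\sigma^2=1/2$, (CLT) fails.
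\end{proof}

\textbf{Remark.} By Theorems \ref{main} and \ref{sharp}, an increasing sequence with $n_k=O(k^\gamma)$ and a permutation invariant central limit theorem exists if and only if $\gamma>2$. We do not decide what happens between the growth rates $k^2\log k$ and $k^{2+\varepsilon}$.

\appendix
\section{Smoothing and a maximal inequality}

For completeness we prove the two standard estimates used in Section \ref{Limit}.

\begin{lemma}\label{smooth}
Let $X,Y$ be random vectors in $\RR^2$ with second moments at most $C_0$. Let $T\ge1$ and $0<\varepsilon\le1$, and suppose that their characteristic functions differ by at most $\varepsilon$ on $|t|\le T$. Then, for every $B>0$, they are $(2T^{-1/2},C(T^2\varepsilon^{1/2}+T^{-B}))$-close, where $C$ depends only on $C_0$ and $B$.
\end{lemma}

\begin{proof}
Let $W$ be independent of $X$ and $Y$, with a fixed Schwartz density and with characteristic function supported in the unit disc. By Fourier inversion, the densities of $X+W/T$ and $Y+W/T$ differ by at most $CT^2\varepsilon$. We integrate this over the disc of radius $\varepsilon^{-1/4}$ and use Chebyshev's inequality outside it. This shows that the two laws differ by at most $CT^2\varepsilon^{1/2}$ in total variation. Finally, $\PP(|W|/T\ge T^{-1/2})\le CT^{-B}$.
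\end{proof}

\begin{lemma}\label{four}
Let $\vL$ be typical and let $\lambda_1,\dots,\lambda_r\in\vL$ be distinct. Then
$$\Big\|\max_{j\le r}\Big|\sum_{k\le j}e(\lambda_k\,\cdot)\Big|\Big\|_4\le C\sqrt r.$$
\end{lemma}

\begin{proof}
For a set $I$ of indices let $E_I=\sum_{k\in I,\,k\le r}e(\lambda_k\,\cdot)$. Proposition \ref{arith} (c) with $a=b=1$ gives $\|E_I\|_4^4\le(K+1)|I|^2$. Choose $q$ with $r\le2^q<2r$. The maximum is at most $\sum_{j=0}^q(\sum_I|E_I|^4)^{1/4}$, where $I$ runs through the dyadic subintervals of $(0,2^q]$ of length $2^j$. Its $L^4$-norm is thus at most $C\sum_{j\le q}2^{(q+j)/4}\le C\sqrt r$.
\end{proof}

\end{document}
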